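# The Recovery Threshold for Semirandom Planted Clique

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a $k$-clique planted in an $n$-vertex graph in which the edges leaving the clique are random and all other edges are adversarial. Given one random clique vertex, exact recovery is known to be possible for $k=\omega(\sqrt{n\log n})$, and partial recovery impossible for $k=o(\sqrt n)$. Steinhardt conjectured that partial recovery is impossible whenever $k=o(\sqrt{n\log n})$. We prove this conjecture. For $k^2\sim\gamma n\log_2 n$ with $\gamma\ge1$, we further show that the optimal recovery probability tends to $\frac12(1+\sqrt{1-1/\gamma})$ and is attained in polynomial time. When the adversary may also delete edges leaving the clique, we determine the optimum for every $\gamma$, and partial recovery has a sharp threshold at $k=\sqrt{\frac12n\log_2n}$. The recovery guarantees come from the sharpness of an $\ell_1$-loss. The impossibility results come from graphs with many overlapping cliques, each of which has a random-looking cut.

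## 1 Introduction

Planted clique is a basic model of community detection. In its classical form the whole graph outside the community is random, and algorithms can exploit this. Semirandom models [4, 5] drop that assumption. Let $S$ be a uniformly random $k$-subset of a set $V$ of $n$ vertices, and form a graph $G$ as follows.

1. Join all pairs in $S$.
2. Join each pair in the *cut* $S\times(V\setminus S)$ independently with probability $1/2$.
3. Let an adversary, who sees $S$ and the cut, choose the edges inside $V\setminus S$.

We call this model SR. In the original model FK of Feige and Kilian [5], the adversary may also delete cut edges.

The adversary can create other $k$-cliques, so $G$ alone does not determine $S$. Following Steinhardt [14], we give the estimator a uniformly random vertex $v\in S$, drawn after $G$. Its output $\hat S(G,v)$ is scored by the Jaccard index
$$\operatorname{Jac}(S,\hat S)=|S\cap\hat S|/|S\cup\hat S|.$$
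*Partial recovery* means that the expected score stays bounded away from zero. Steinhardt proved that exact recovery is possible for $k=\omega(\sqrt{n\log n})$ and that partial recovery is impossible for $k=o(\sqrt n)$. He conjectured that in SR partial recovery is impossible for all $k=o(\sqrt{n\log n})$ [14, Conjecture 1.3].

### 1.1 Our Goal and Main Results

We prove this conjecture and compute the optimal score inside the critical window.

Our recovery argument resembles a principle of Li, Zhu, So, and Vidal [11] for robust matrix recovery. If the uncorrupted measurements satisfy an $\ell_1$-type restricted isometry property (RIP), then a factored $\ell_1$-loss is sharp at the truth, whatever the corruptions are. Here the uncorrupted measurements are the cut edges. They make the loss sharp on all candidates that share slightly more than $\frac12\log_2n$ vertices with $S$, and this radius yields an explicit recovery guarantee.

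Most of our work goes into the converse. We show that the adversary can pack cliques just outside this region of sharpness so that each is equally likely to be the planted one.

**Theorem 1** (informal; see Theorems 2–5). *Let $k\to\infty$ and $k^2/(n\log_2n)\to\gamma\in[0,\infty)$.*

*(a) In SR, the optimal expected score is at most $320\gamma+o(1)$. The case $\gamma=0$ is Steinhardt's conjecture.*

*(b) In SR with $\gamma\ge1$, the optimal expected score tends to $\frac12(1+\sqrt{1-1/\gamma})$. A polynomial-time algorithm outputs $S$ exactly with this limiting probability.*

*(c) In FK, the optimal expected score tends to $0$ if $\gamma\le\frac12$. If $\gamma>\frac12$, it tends to*
$$\frac1{j+1}\left(1+\sqrt{1-\frac{j+1}{2j\gamma}}\right),\qquad j=\left\lceil\frac1{2\gamma-1}\right\rceil. \tag{1}$$

We add three remarks. First, Theorem 4 bounds the score in SR away from $1$ for every finite $\gamma>0$. Together with (a), this shows that the condition $k=\omega(\sqrt{n\log n})$ is necessary for exact recovery with high probability. Second, the same proofs give the optimal list size when no vertex is revealed and a list containing $S$ is required. Third, we do not determine the exact limit in SR for $0<\gamma<1$.

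### 1.2 Related Work

The closest work is [14], whose bound $o(\sqrt n)$ is, to our knowledge, the best previous impossibility result in either model. It places cliques along lines of a finite plane, so that two cliques share at most one vertex, and it lowers the background edge probability to hide them. Its planted clique has a random size that is at least $k$. Steinhardt observes that the conjecture requires intersections of logarithmic size. Such intersections create high-order correlations, which a change of edge probability cannot cancel. We keep his lines, replace points by blocks of vertices, and cancel the correlations using vertices that lie in no clique. Our cliques have size exactly $k$. One ingredient is the soft local time coupling of Popov and Teixeira [13].

On the algorithmic side, polynomial time was reached for $k$ of order about $n^{2/3}$ in [4, 12] and $n^{1/2+\epsilon}$ in [3]. In SR, Błasiok, Buhai, Kothari, and Steurer [2] reached $\sqrt n\log^2n$ using the RIP. Guruswami and Wang [7] reached $\sqrt{n\log n}$ using an $\ell_1$ version due to Wootters [16], and they describe this bound as conjectured to be optimal. Our results establish its optimality for lists of size $O(n/k)$ and for recovery from one vertex.

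### 1.3 Notation

Limits are as $n\to\infty$, with $k\to\infty$ and $k^2/(n\log_2n)\to\gamma<\infty$. Thus $k\le\bar k:=\sqrt n\ln n$ for large $n$. We write "w.h.p." for probability $1-o(1)$, and call a quantity *negligible* if it is $n^{-\omega(1)}$.

The *column* of a vertex on a set $S$ is its adjacency vector in $\{0,1\}^S$. Densities and integrals on a cube refer to the uniform probability measure. If $\int f=1$, we put $f^\sharp=f_+/\int f_+$. Then
$$f^\sharp\le f_+,\qquad \|f-f^\sharp\|_1=2\textstyle\int f_- .$$

## 2 Problem Setup and Preliminaries

Let $\mathcal J_{\rm SR}$ and $\mathcal J_{\rm FK}$ be the largest expected scores that an estimator can guarantee against all adversaries, with no limit on computation. Clearly $\mathcal J_{\rm FK}\le\mathcal J_{\rm SR}$.

Let $\varphi$ be the convex, piecewise linear interpolation of $j\mapsto j(j-1)$:
$$\varphi(t)=2jt-j(j+1),\qquad t\in[j,j+1],\quad j=1,2,\dots$$
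The function $\psi(t)=\varphi(t)/t^2$ has derivative $2j(j+1-t)/t^3$ on $(j,j+1)$. It therefore increases continuously and strictly from $0$ to $1$ on $[1,\infty)$. Define
$$\kappa(\gamma)=\psi^{-1}\big(1/(2\gamma)\big)\ \text{ for }\gamma>\tfrac12,\qquad \kappa(\gamma)=\infty\ \text{ otherwise}.$$
Solving a quadratic equation shows that $1/\kappa(\gamma)$ equals (1) for $\gamma>\frac12$.

We use Freedman's inequality [6]. If a martingale $(Z_t)$ starts at $0$, has increments bounded by $R$ in absolute value, and has total conditional variance at most $\sigma^2$, then
$$\Pr\Big[\max_t|Z_t|\ge s\Big]\le2\exp\Big(-\frac{s^2}{2\sigma^2+2Rs/3}\Big). \tag{2}$$

All our impossibility results rest on the following notion.

**Definition 1** (decoy ensemble). Consider a random graph on $V$ with $k$-cliques $S_1,\dots,S_M$, which may themselves be random. Suppose that each vertex lies in at most $K=O(1)$ of them and that any two share at most $b=o(k)$ vertices. Let $X_i$ be the $k\times(n-k)$ cut matrix of $S_i$, with rows and columns in uniformly random order.

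This is an *SR-decoy ensemble* if, uniformly in $i$, the matrix $X_i$ can be coupled with a uniform $0/1$ matrix $U$ so that $X_i=U$ w.h.p. It is an *FK-decoy ensemble* if the same holds with $X_i\le U$ entrywise.

**Lemma 1.** *Suppose that a decoy ensemble exists whose cliques cover at most $n_1$ vertices. Then the corresponding model has an adversary against which every estimator has expected score at most $n_1/(Mk)+o(1)$, and every list of $L$ sets computed from $G$ contains $S$ with probability at most $L/M+o(1)$.*

*Proof of Lemma 1.* Relabel the vertices uniformly at random, choose $i$ uniformly, and set $S=S_i$. Then $S$ is uniform and independent of its cut matrix, which is distributed as $X_i$. Attach $U$ to this matrix by the coupling.

On seeing $S$ and the random cut $U$, the adversary draws $G$ from its conditional law given $(S,U)$ and uses it if this is legal. It is legal w.h.p., so it suffices to analyze the ensemble itself. We may reveal all the cliques to the estimator, and $i$ remains uniform. This gives the list bound.

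For any vertex $v$ and set $T$ we have $\sum_{i:v\in S_i}|S_i\cap T|\le|T|+K^2b$ and $|S_i\cup T|\ge\max\{k,|T|\}$. Hence
$$\sum_{i:v\in S_i}\operatorname{Jac}(S_i,T)\le1+K^2b/k.$$
Each pair $(i,v)$ with $v\in S_i$ has probability $1/(Mk)$. Summing over the covered vertices proves the claim. ∎

## 3 Recovery Above the Threshold

### 3.1 Restricted Isometry of the Cut

Let $\bar A$ be the $0/1$ matrix of non-edges of $G$, with zero diagonal. In this section $\|\cdot\|_1$ is the entrywise norm and $\circ$ is the entrywise product.

**Proposition 1** ($\ell_1$-RIP of the cut). *Let $\gamma,\epsilon>0$ and $\ell=\lceil\frac{1+\epsilon}2\log_2n\rceil$. There is a $\delta>0$ such that in both models, w.h.p.,*
$$\delta\,\|\mathbf 1_X\mathbf 1_Y^{\mathsf T}\|_1\le\|\bar A\circ\mathbf 1_X\mathbf 1_Y^{\mathsf T}\|_1\le\|\mathbf 1_X\mathbf 1_Y^{\mathsf T}\|_1$$
*for all $X\subseteq S$ and $Y\subseteq V\setminus S$ with $|X|\ge\ell$ and $|X|+|Y|=k$.*

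The next statement combines the $\ell_1/\ell_2$ estimate of [7], the algorithm of [2], and the vertex-guessing device of [1]. We claim no novelty for it.

**Proposition 2** (a polynomial list). *In SR with $\gamma>0$, one can compute in polynomial time a list of $k$-cliques that contains $S$ w.h.p.*

Both propositions are proved in Appendix A.

### 3.2 Sharpness and Exact Recovery

For a $k$-set $Q$, consider the factored $\ell_1$-loss
$$f(Q)=\tfrac12\|\bar A\circ\mathbf 1_Q\mathbf 1_Q^{\mathsf T}\|_1,$$
which counts the non-edges in $Q$. The adversarial entries contribute nothing at $S$ and a nonnegative amount elsewhere. So Proposition 1 gives the sharpness inequality
$$f(Q)-f(S)\ge\delta\,|Q\cap S|\,|Q\setminus S|\qquad\text{whenever }|Q\cap S|\ge\ell. \tag{3}$$
We combine it with the pruning rule of [3] and the counting argument behind the Johnson bound [9].

**Theorem 2** (recovery). *Let $\gamma>\frac12$ and $\kappa>\kappa(\gamma)$. In both models, one can compute a list of at most $\kappa n/k$ cliques that contains $S$ w.h.p., and an estimator with $\Pr[\hat S=S]\ge1/\kappa-o(1)$. In SR both take polynomial time.*

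*Proof of Theorem 2.* Choose $\epsilon$ with $(1+\epsilon)/(2\gamma)<\psi(\kappa)$. Start from all $k$-cliques or, in SR, from the list in Proposition 2. Delete every clique that shares at least $\ell$ vertices with another listed clique. By (3), $S$ survives w.h.p.

Suppose that $M'$ surviving cliques cover $u$ vertices, with multiplicities $d_v$ of average $t=M'k/u$. Jensen's inequality gives
$$u\varphi(t)\le\sum_vd_v(d_v-1)\le M'^2\ell.$$
Thus $\psi(t)\le u\ell/k^2\le n\ell/k^2<\psi(\kappa)$ for large $n$, and so $u\ge M'k/\kappa$. Taking all survivors bounds the list size.

Since this holds for every subfamily, Hall's theorem provides disjoint sets $R_Q\subseteq Q$ of size $\lfloor k/\kappa\rfloor$, one for each survivor $Q$. They can be found by bipartite matching. On input $v\in R_Q$, output $Q$. ∎

## 4 Impossibility of Recovery: The Case Without Deletions

### 4.1 Cell Designs

Fix $K\ge2$ and $\epsilon\in(0,1)$. A *$(K,b)$-design* is a family $\mathcal F$ of $k$-subsets of $V$, together with disjoint $b$-subsets called *cells*, such that:

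- each cell lies in exactly $K$ members of $\mathcal F$;
- two distinct members are disjoint or intersect in exactly one cell.

Let $D=\bigcup\mathcal F$. We call $W=V\setminus D$ the *reservoir* and put $r=|W|$. We assume that $r\ge\epsilon n$ and that one of the following holds:
$$\text{(A)}\ \ K=2\text{ and }2^b\le n^{(1-\epsilon)/2};\qquad\qquad\text{(B)}\ \ 2^{Kb}\le n^{1/40}.$$

Make each member a clique, and join all other pairs in $D$ independently with probability $1/2$. For a cell $I$, define the mean-zero function
$$g_I(x)=2^b\,\mathbf 1[x=1\text{ on }I]-1.$$
For $S\in\mathcal F$ and $w\in D\setminus S$, let $\mathcal C_S(w)$ be the set of cells of the form $S\cap S'$ with $w\in S'\in\mathcal F$. The columns on $S$ of the vertices $w\in D\setminus S$ are independent, with densities
$$L_{S,w}=\prod_{I\in\mathcal C_S(w)}(1+g_I).$$
Each $\mathcal C_S(w)$ has at most $K$ cells. Each cell of $S$ belongs to $\mathcal C_S(w)$ for exactly $(K-1)(k-b)$ vertices $w$.

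These columns are all ones on a cell too often. We will choose the edges between $W$ and $D$ to cancel this bias for all $S$ at once. The set $W$ itself spans no edges.

### 4.2 Completing One Cut

The following is a fixed-sample-size form of the soft local time coupling [13].

**Lemma 2** (completion). *Let $L_1,\dots,L_d$ be probability densities on a cube. Let $\xi_1,\dots,\xi_d\sim\operatorname{Exp}(1)$, $\Gamma\sim\operatorname{Gamma}(r+1)$, and $x_w\sim L_w$ for $w\le d$ be independent. Put*
$$\rho=1-\Gamma^{-1}\sum_{w\le d}\xi_w(L_w-1).$$
*Given these variables, draw $x_{d+1},\dots,x_{d+r}$ independently from $\rho^\sharp$, and shuffle all $d+r$ points. The total variation distance of the result from an i.i.d. uniform sample is at most*
$$\Pr[\rho(x_w)<0\text{ for some }w\le d].$$

*Proof of Lemma 2.* The variables $t_w=\xi_w/(\Gamma+\sum_v\xi_v)$ have the Dirichlet density $\frac{(d+r)!}{r!}(1-\sum_wt_w)^r$. Moreover,
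$$\rho=\frac{1-\sum_wt_wL_w}{1-\sum_wt_w}.$$
Restrict the law to the event that $\rho(x_w)\ge0$ for all $w\le d$. Since $\rho^\sharp\le\rho_+$, the restricted density before shuffling is at most $\frac{(d+r)!}{r!}\,q(x)$, where
$$q(x)=\int_{t>0}\ \prod_{w\le d}L_w(x_w)\,\mathbf 1\Big[\sum_vt_vL_v(x_w)\le1\Big]\prod_{j>d}\Big(1-\sum_vt_vL_v(x_j)\Big)_+dt.$$

Fix $x$ and give its points independent uniform heights $y_j\in[0,1]$. Start from the zero function. At step $w$, add the smallest multiple $t_wL_w$ that makes the graph of the function reach a new point $(x_j,y_j)$.

Suppose that $\prod_wL_w(x_w)>0$. The points $1,\dots,d$ are reached in this order if, for some $t>0$,
$$y_w=\sum_{v\le w}t_vL_v(x_w)\quad(w\le d),\qquad y_j>\sum_{v\le d}t_vL_v(x_j)\quad(j>d).$$
The map $t\mapsto(y_1,\dots,y_d)$ is triangular with Jacobian $\prod_wL_w(x_w)$. So this order has probability at least $q(x)$. The same is trivially true when the product vanishes.

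The $(d+r)!/r!$ possible orders are disjoint events. Summing over them shows that the restricted density after shuffling is at most $1$ everywhere. The total variation distance is therefore at most the mass removed by the restriction. ∎

### 4.3 Gluing the Completions

Lemma 2 prescribes the law of a reservoir column on a single clique. The cliques overlap, so these prescriptions must be realized by one law on $\{0,1\}^D$.

Call numbers $e_{S,w}$ and $\Gamma$ *admissible* if $0\le e_{S,w}\le\ln^2n$ and $\Gamma\ge\epsilon n/2$. Set
$$\rho_S=1-\Gamma^{-1}\sum_{w\in D\setminus S}e_{S,w}(L_{S,w}-1),\qquad a_{S,I}=\Gamma^{-1}\sum_{w:\,I\in\mathcal C_S(w)}e_{S,w}.$$
Then $\int\rho_S=1$, $|\rho_S|\le n^{O(1)}$, and $a_{S,I}\le n^{-1/2+o(1)}$. Call the weights *balanced* if, for every cell $I$, the number $a_{S,I}$ has the same value $a_I$ for all $S\supseteq I$.

**Proposition 3** (gluing). *The following hold uniformly over admissible weights and $S\in\mathcal F$.*

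*(a) The set $\{|\rho_S-1|>1/8\}$ has negligible measure. Hence $\|\rho_S-\rho_S^\sharp\|_1$ is negligible.*

*(b) If the weights are balanced, there is a probability law $\nu$ on $\{0,1\}^D$ whose marginal on each $S$ is at negligible distance from $\rho_S^\sharp$.*

*Proof of Proposition 3.* For variables $z_I$ indexed by the cells of $S$, define the multilinear polynomials
$$P_S(z)=\Gamma^{-1}\sum_we_{S,w}\Big(\prod_{I\in\mathcal C_S(w)}(1+z_I)-1\Big),\qquad R_S(z)=\prod_{I\subseteq S}(1-2a_{S,I}z_I)-1,$$
and let $H_S=2P_S+R_S$. Then $\rho_S=1-P_S(g)$. The linear terms of $H_S$ cancel, so each of its monomials involves at least two cells.

*Step 1: concentration.* Put $B=K2^b$. Let the $z_I$ be independent and centered, with
$$|z_I|\le B,\qquad \mathbb Ez_I^2\le B,\qquad \mathbb E|z_I|\le2. \tag{4}$$
We claim that $|P_S(z)|\le1/8$ and $|R_S(z)|\le1/8$ except with negligible probability.

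Order the cells. By telescoping, $P_S=\sum_Iy_Iz_I$ with the predictable coefficients
$$y_I=\Gamma^{-1}\sum_{w:\,I\in\mathcal C_S(w)}e_{S,w}\prod_{J\in\mathcal C_S(w),\,J<I}(1+z_J).$$
In case (B), $|y_I|\le a_{S,I}(1+B)^K\le Y$ for some $Y=n^{-1/2+1/40+o(1)}$.

In case (A), a given pair of cells equals $\mathcal C_S(w)$ for at most $b$ vertices $w$. Therefore
$$|y_I|\le a_{S,I}+b\,\Gamma^{-1}\ln^2n\sum_{J<I}|z_J|.$$
By (2), $\sum_J|z_J|>3\bar k$ has probability at most $2e^{-\Omega(\bar k/B)}$, which is negligible. Stop the martingale once the partial sum of the $|z_J|$ exceeds $3\bar k$. Until then, $|y_I|\le Y$ for some $Y=n^{-1/2+o(1)}$.

In both cases, the increment bound $YB$ and the variance bound $\bar kY^2B$ are at most $n^{-c}$ for a constant $c>0$. So (2) proves the claim for $P_S$.

Similarly, $R_S=\sum_Iy_I'z_I$ with $y'_I=-2a_{S,I}\prod_{J<I}(1-2a_{S,J}z_J)$. Until a partial sum leaves $[-\frac18,\frac18]$ we have $|y_I'|\le3a_{S,I}$, and (2) applies again. This proves the claim. Taking $z=g$ gives (a).

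We also have $|P_S|\le n^{O(1)}$ and $\mathbb ER_S^2=\prod_I(1+4a_{S,I}^2\mathbb Ez_I^2)-1\le1$. By the claim and the Cauchy–Schwarz inequality,
$$\mathbb EH_S(z)^2\le n^{O(1)},\qquad \mathbb E\,(1-H_S(z))_-\ \text{ is negligible}. \tag{5}$$

*Step 2: a signed solution.* Assume that the weights are balanced. Since $2a_I2^b\le1$ for large $n$, the product over all cells
$$\nu_1=\prod_I(1-2a_Ig_I)$$
is a probability density. Its marginal on $S$ is $1+R_S(g)$.

Next, give each cell $I$ an independent *owner* $\sigma(I)$, uniform among the $K$ members containing it. Put
$$z_I^S=K\,\mathbf 1[\sigma(I)=S]\,g_I,\qquad \nu_\sigma=\prod_{S\in\mathcal F}\big(1-H_S(z^S)\big).$$
For fixed $\sigma$, the factors depend on disjoint sets of coordinates and have integral $1$.

Let $S'\ne S$. Each monomial of $H_{S'}$ involves at least two cells, and at most one of them lies in $S$. Integrating out the coordinates outside $S$ therefore turns the factor of $S'$ into $1$. So $\nu_\sigma$ has marginal $1-H_S(z^S)$ on $S$. By multilinearity, the average of this marginal over $\sigma$ is $1-H_S(g)$. Consequently $\frac12(\nu_1+\mathbb E_\sigma\nu_\sigma)$ has marginal
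$$\tfrac12\big(2+R_S(g)-H_S(g)\big)=1-P_S(g)=\rho_S.$$

*Step 3: positivity.* For uniform $x$ and random $\sigma$, the variables $z^S$ satisfy (4). Let
$$\eta_S(\sigma)=\int\big(1-H_S(z^S)\big)_-.$$
By (5), there is a negligible $\eta>0$ with $\mathbb E_\sigma\eta_S\le\eta$ for all $S$. Call $\sigma$ *good* if $\eta_S(\sigma)\le\sqrt\eta$ for all $S$. Since $|\mathcal F|\le Kn$, Markov's inequality shows that $\sigma$ is bad with negligible probability.

For good $\sigma$, replace every factor $f$ of $\nu_\sigma$ by $f^\sharp$. This changes $\nu_\sigma$ in $L^1$ by at most $(1+2\sqrt\eta)^{Kn}-1$, which is negligible.

For bad $\sigma$, replace $\nu_\sigma$ by the uniform density. This changes the averaged marginal on $S$ by at most $\mathbb E[\mathbf 1_{\rm bad}|H_S(z^S)|]$, which is negligible by (5) and the Cauchy–Schwarz inequality.

After these replacements, $\frac12(\nu_1+\mathbb E_\sigma\nu_\sigma)$ is the required probability density. ∎

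### 4.4 Putting Everything Together

Lemma 2 needs independent exponential weights, while Proposition 3 needs balanced weights. For small cells we show that constant weights serve as well as exponential ones. For $K=2$ we construct weights with both properties.

**Theorem 3** (Steinhardt's conjecture). *We have $\limsup\mathcal J_{\rm SR}\le320\gamma$. In particular, $\mathcal J_{\rm SR}\to0$ if $k=o(\sqrt{n\log n})$. If in addition $k\ge\sqrt n$, then lists of size $O(n/k)$ contain $S$ with worst-case probability $o(1)$.*

*Proof of Theorem 3.* Fix an integer $K\ge2$ with $160\gamma K<1$. We show that $\limsup\mathcal J_{\rm SR}\le1/K$. This suffices: let $K\to\infty$ if $\gamma=0$, and take $K=\lceil1/(320\gamma)\rceil$ if $0<\gamma<1/320$. For larger $\gamma$ the bound is trivial.

*Step 1: the ensemble.* Let $b=\lceil4k^2/n\rceil$, and let $m$ be the largest prime at most $k/b$. Since $k/b\to\infty$, the prime number theorem gives $mb\sim k$.

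Take one cell for each point of $\mathbb F_m^2$, and fix $K$ directions. Each of the $M=Km$ lines in these directions defines a member, consisting of its $m$ cells and $k-mb$ private vertices. Then
$$|D|=m^2b+Km(k-mb)\sim mk\le n/4.$$
This is a $(K,b)$-design that satisfies (B) with $\epsilon=\frac12$, and $|D|/(Mk)\to1/K$.

Let $\mu=\mathbb E[\xi\mid\xi\le\ln^2n]$ for $\xi\sim\operatorname{Exp}(1)$. The constant weights $e_{S,w}=\mu$ are balanced. Draw $\Gamma\sim\operatorname{Gamma}(r+1)$, which is admissible except with negligible probability. If it is admissible, draw the reservoir columns independently from the law $\nu$ of Proposition 3. Otherwise draw them uniformly. All of this is independent of the edges inside $D$.

*Step 2: constant versus exponential weights.* Fix $S$ and an admissible $\Gamma$, and drop $S$ from the notation. Write $\bar\rho$ for $\rho_S$ with constant weights. Write $\rho_\xi$ for $\rho_S$ with independent exponential weights $\xi_w$, each conditioned to be at most $\ln^2n$. We claim that
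$$\big\|\mathbb E_\xi(\rho_\xi^\sharp)^{\otimes r}-(\bar\rho^\sharp)^{\otimes r}\big\|_1=o(1), \tag{6}$$
uniformly in $S$ and $\Gamma$.

Let $\mathcal G=\{\bar\rho\ge\frac12\}$. By Proposition 3(a), the two densities in (6) are at negligible $L^1$ distance from
$$F=\mathbb E_\xi(\rho_\xi\mathbf 1_{\mathcal G})^{\otimes r}\qquad\text{and}\qquad\bar F=(\bar\rho\,\mathbf 1_{\mathcal G})^{\otimes r},$$
respectively. Both have integral $1+o(1)$. By the Cauchy–Schwarz inequality, it suffices to prove that $\int_{\mathcal G^r}F^2/\bar F\le1+o(1)$.

Let $\xi'$ be an independent copy of $\xi$, and put $\zeta_w=\xi_w-\mu$ and $\zeta'_w=\xi'_w-\mu$. Since $\int(\rho_\xi-\bar\rho)=0$ and $\mathcal G^c$ has negligible measure,
$$\int_{\mathcal G^r}\frac{F^2}{\bar F}=\mathbb E\Big(\int_{\mathcal G}\frac{\rho_\xi\rho_{\xi'}}{\bar\rho}\Big)^r=\mathbb E\Big(1+\frac{\zeta^{\mathsf T}Q\zeta'}r+\text{negligible}\Big)^r, \tag{7}$$
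where
$$Q_{ww'}=\frac r{\Gamma^2}\int_{\mathcal G}\frac{(L_w-1)(L_{w'}-1)}{\bar\rho}.$$
We have $0\preceq Q\preceq2r\Gamma^{-2}C$, where
$$C_{ww'}=\int(L_w-1)(L_{w'}-1)=2^{b|\mathcal C(w)\cap\mathcal C(w')|}-1.$$
Each row of $C$ has at most $K^2\bar k$ nonzero entries, and each entry is at most $n^{1/40}$. Hence
$$\|Q\|_F\le O(n^{-1})\,n^{1/40}\sqrt{nK^2\bar k}\le n^{-1/5}.$$
In particular $\zeta^{\mathsf T}Q\zeta'/r=o(1)$ uniformly, so (7) is at most $(1+o(1))\,\mathbb Ee^{\zeta^{\mathsf T}Q\zeta'}$.

Put $s=\ln^2n$. Hoeffding's lemma gives $\mathbb Ee^{\langle u,\zeta\rangle}\le e^{s^2\|u\|^2/2}$ for all $u$. With a standard Gaussian vector $h$, two applications yield
$$\mathbb Ee^{\zeta^{\mathsf T}Q\zeta'}\le\mathbb Ee^{s^2\|Q\zeta'\|^2/2}=\mathbb Ee^{s\,h^{\mathsf T}Q\zeta'}\le\mathbb Ee^{s^4\|Qh\|^2/2}=\det(\mathrm{Id}-s^4Q^2)^{-1/2}=1+o(1).$$
This proves (6).

*Step 3: conclusion.* The conditioning of the weights has negligible effect. By Proposition 3(b) and (6), the shuffled cut of $S$ is thus within $o(1)$ of the sample in Lemma 2.

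By Proposition 3(a) and $L_w\le n$, the error term of that lemma is negligible. We therefore have an SR-decoy ensemble, and Lemma 1 gives the bound $1/K$.

If $k\ge\sqrt n$, then $b\le5k^2/n$, so $M\ge Kn/(6k)$ for large $n$. Lemma 1 with $K\to\infty$ gives the statement on lists. ∎

**Theorem 4** (the exact constant). *If $\gamma\ge1$, then*
$$\mathcal J_{\rm SR}\to\frac1{\kappa(\gamma)}=\frac{1+\sqrt{1-1/\gamma}}2,$$
*and the smallest list size that succeeds w.h.p. is $(\kappa(\gamma)+o(1))\,n/k$. If $0<\gamma<1$, then $\limsup\mathcal J_{\rm SR}\le\frac12$.*

*Proof of Theorem 4.* Take members $S_1,\dots,S_M$ with one cell $I_{ij}=S_i\cap S_j$ for every pair. Give each member $k-(M-1)b$ private vertices, so that $|D|=Mk-\binom M2b$. Let $M=\lfloor\kappa n/k\rfloor$, with parameters chosen as follows.

- If $\gamma\ge1$, fix $1<\kappa<\kappa(\gamma)\le2$ and let $b=\lfloor\frac{1-\epsilon}2\log_2n\rfloor$. Then $Mb/k\to(1-\epsilon)\kappa/(2\gamma)<1$ and
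$$|D|/n\to\kappa-(1-\epsilon)\kappa^2/(4\gamma).$$
The inequality $\psi(\kappa)<1/(2\gamma)$ says that $\kappa-\kappa^2/(4\gamma)<1$. So this limit is below $1-\epsilon$ for small $\epsilon$.
- If $0<\gamma<1$, fix $2\gamma<\kappa<2$ and let $b=\lfloor k/M\rfloor\sim(\gamma/\kappa)\log_2n$. Then $|D|\sim Mk/2\sim\kappa n/2$.

In both cases, for small $\epsilon$, we obtain a design that satisfies (A) and has $r\ge\epsilon n$.

Number the vertices within each cell and each private part. Take independent $\operatorname{Exp}(1)$ variables $\xi_{\{i,j\},t}$ and $\xi_{\{i,j,l\},t}$, indexed by *unordered* pairs and triples. For $w\in D\setminus S_i$, put
$$e_{S_i,w}=\begin{cases}\xi_{\{i,j\},t}&\text{if $w$ is the $t$-th private vertex of }S_j,\\ \xi_{\{i,j,l\},t}&\text{if $w$ is the $t$-th vertex of }I_{jl}.\end{cases}$$
For fixed $i$, these weights are distinct variables and hence independent. They are also balanced, because
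$$\Gamma a_{S_i,I_{ij}}=\sum_t\xi_{\{i,j\},t}+\sum_{l\ne i,j}\sum_t\xi_{\{i,j,l\},t}$$
is symmetric in $i$ and $j$.

Draw an independent $\Gamma\sim\operatorname{Gamma}(r+1)$. The weights are admissible except with negligible probability. When they are, draw the reservoir columns independently from $\nu$, and otherwise draw them uniformly.

By Proposition 3(b), each shuffled cut is at negligible distance from the sample in Lemma 2. The error term of that lemma is negligible by Proposition 3(a), since $L_{S,w}\le4^b\le n$. So this is an SR-decoy ensemble.

For $\gamma<1$, Lemma 1 gives the bound $\frac12$. For $\gamma\ge1$, it bounds the score by $1/\kappa+o(1)$ and the list size from below by $(\kappa-o(1))n/k$. Let $\kappa\uparrow\kappa(\gamma)$ and compare with Theorem 2. ∎

## 5 Impossibility of Recovery: The Case With Deletions

With deletions, each cut only has to lie below a random cut, so no gluing is needed. This allows random designs, which match Theorem 2 for every $\gamma$.

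We use the following consequence of Harris's inequality [8] and Strassen's theorem [15]: finitely many independent real random variables, conditioned on a decreasing event, can be coupled to lie coordinatewise below an unconditioned copy.

**Theorem 5** (the sharp threshold). *For every $\gamma\ge0$, we have $\mathcal J_{\rm FK}\to1/\kappa(\gamma)$. For $\gamma>\frac12$, the smallest list size that succeeds w.h.p. is $(\kappa(\gamma)+o(1))\,n/k$. For $0<\gamma\le\frac12$, lists of size $O(n/k)$ succeed with worst-case probability $o(1)$.*

*Proof of Theorem 5.* By Theorems 2 and 3, only the impossibility statements for $\gamma>0$ remain. Fix $1<\kappa<\kappa(\gamma)$, so that $\gamma\psi(\kappa)<\frac12$. Take $\theta>0$ so small that $\gamma\psi(\kappa)/(1-\theta)<(1-2\theta)/2$, and set
$$K=\lfloor\kappa\rfloor+1,\quad \eta=\frac\theta{20K},\quad n_0=(1-\theta)n,\quad M=\Big\lfloor\frac{\kappa n_0}{(1-\eta)k}\Big\rfloor,\quad b=\Big\lfloor\frac{1-\theta}2\log_2n\Big\rfloor.$$
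Note that $Mk\le Kn$. We construct an FK-decoy ensemble with $M$ cliques. Lemma 1 then finishes the proof, on letting $\theta\to0$ and $\kappa\uparrow\kappa(\gamma)$.

*Step 1: the ensemble.* Draw a random *type* $\tau\subseteq[M]$ by choosing its size in $\{K-1,K\}$ with mean $\kappa$, and then a uniform subset of that size. Thus $\mathbb E|\tau|(|\tau|-1)=\varphi(\kappa)$. For each $\tau$, create $N_\tau$ vertices of type $\tau$, where the $N_\tau$ are independent Poisson variables with means $n_0\Pr[\tau]$.

Call a pair $\{i,j\}$ *overloaded* if more than $b$ vertices have types containing it. The number of such vertices is Poisson with mean
$$\frac{n_0\varphi(\kappa)}{M(M-1)}\le\frac{1-2\theta}2\log_2n$$
for large $n$. By Chebyshev's inequality, it is at least $b$ with probability $o(1)$. Discard every vertex whose type contains an overloaded pair. The expected number of discarded vertices is $o(n)$.

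Let $S_j$ consist of the surviving vertices whose types contain $j$, together with $t_j$ new private vertices that bring its size to $k$. Before discarding, w.h.p. every index $j$ occurs in the types of $(1-\eta+o(1))k$ vertices. So w.h.p.
$$0\le t_j\le k\ \text{ for all }j,\qquad\sum_jt_j\le2\eta Mk, \tag{8}$$
and fewer than $n$ vertices are used. Add isolated vertices to reach $n$, and let $G$ be the union of the cliques $S_j$. Any two of them share at most $b$ vertices. Conditioning on the success of this construction changes probabilities by $o(1)$, so we argue without it.

Fix $i$. Condition on the set of overloaded pairs, and on all $N_\tau$ for which $\tau$ contains $i$ or an overloaded pair. This determines the sets $A_j=S_i\cap S_j$ for $j\ne i$. The column on $S_i$ of an outside survivor of type $\tau$ is the indicator of $\bigcup_{j\in\tau}A_j$. The column of a private vertex of $S_j$ is the indicator of $A_j$.

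*Step 2: extracting columns from a uniform matrix.* Let
$$\lambda_j(x)=2^{|A_j|}\,\mathbf 1[x=1\text{ on }A_j].$$
For a probability vector $p$ on $[M]\setminus\{i\}$ with entries at most $n^{-1/2+o(1)}$, let $\Lambda_p=\sum_jp_j\lambda_j$. This function has mean $1$.

Each $A_j$ meets at most $Kb$ others, so the indices split into $Kb+1$ classes of disjoint sets. Within a class, the terms $p_j\lambda_j$ are independent. Their maximum and their total variance are at most $n^{-\theta/2+o(1)}$. Applying (2) to each class shows that $\Lambda_p\le1+n^{-\theta/8}$ outside a set of negligible measure.

A *filled column of type $\tau$* is a vector that equals $1$ on $\bigcup_{j\in\tau}A_j$ and is uniform elsewhere. Its density is at most $\prod_{j\in\tau}\lambda_j$. We use two mixtures of such columns.

- If $\tau=\{j\}$ with $j\sim p$, the mixture has density $\Lambda_p$.
- If $\tau$ is a random type conditioned on $i\notin\tau$, the mixture has density at most $(1+o(1))\max\{1,\Lambda_p\}^K$, where $p$ is uniform.

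Both densities are at most $n^{O(1)}$ everywhere, and at most $1+o(1)$ outside a set of negligible measure. By rejection sampling, $N\le n$ independent samples from either mixture can therefore be coupled to appear w.h.p. among $N+o(n)$ independent uniform columns.

*Step 3: domination.* The remaining variables $N_\tau$ are independent Poisson variables conditioned on the event that no further pair is overloaded. This event is decreasing. So the outside survivors can be coupled to form a subset of a Poisson sample of independent types avoiding $i$, whose expected size is at most $n_0$. By Step 2, w.h.p. their columns lie below distinct columns of a uniform matrix with $\lfloor(1-\frac34\theta)n\rfloor$ columns.

Now condition on everything so far, and suppose that (8) holds. Put
$$T=\sum_{j\ne i}(t_j+\eta k)\le3\eta Kn,\qquad p_j=\frac{t_j+\eta k}T\le\frac2{\eta(M-1)}.$$
Among $\lceil2T\rceil$ independent draws from $p$, w.h.p. every $j$ occurs at least $t_j$ times, by the Chernoff bound. We have $2T\le0.3\,\theta n$. So by Step 2, w.h.p. the columns of the private vertices lie below distinct columns of a second uniform matrix with $\lfloor\theta n/2\rfloor$ columns, independent of the first.

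The two matrices have fewer than $n-k$ columns in total. Pad them with uniform columns, and match the isolated vertices to the unused columns. Permuting rows and columns uniformly gives the coupling required by Definition 1. ∎

## 6 Conclusion

The information-theoretic threshold for semirandom planted clique is of order $\sqrt{n\log n}$, as Steinhardt conjectured. The random cut makes the $\ell_1$-loss sharp down to overlap about $\frac12\log_2n$. This radius determines the optimal score and list size throughout the critical window when deletions are allowed, and for $k\ge\sqrt{n\log_2n}$ when they are not. Without deletions and for $0<\gamma<1$, we have only shown that the limit points of the optimal score lie between $1/\kappa(\gamma)$ and $\min\{\frac12,320\gamma\}$. Whether deletions change the answer in that range remains open.

## References

1. N. Alon, M. Krivelevich, and B. Sudakov, *Finding a large hidden clique in a random graph*, Random Structures Algorithms, 13 (1998).
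2. J. Błasiok, R.-D. Buhai, P. K. Kothari, and D. Steurer, *Semirandom planted clique and the restricted isometry property*, FOCS 2024; arXiv:2404.14159.
3. R.-D. Buhai, P. K. Kothari, and D. Steurer, *Algorithms approaching the threshold for semi-random planted clique*, STOC 2023; arXiv:2212.05619.
4. M. Charikar, J. Steinhardt, and G. Valiant, *Learning from untrusted data*, STOC 2017.
5. U. Feige and J. Kilian, *Heuristics for semirandom graph problems*, J. Comput. System Sci., 63 (2001).
6. D. A. Freedman, *On tail probabilities for martingales*, Ann. Probab., 3 (1975).
7. V. Guruswami and H.-P. Wang, *Semirandom planted clique via 1-norm isometry property*, IPCO 2025; arXiv:2506.17916.
8. T. E. Harris, *A lower bound for the critical probability in a certain percolation process*, Proc. Cambridge Philos. Soc., 56 (1960).
9. S. M. Johnson, *A new upper bound for error-correcting codes*, IRE Trans. Inform. Theory, 8 (1962).
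10. M. Ledoux and M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.
11. X. Li, Z. Zhu, A. M.-C. So, and R. Vidal, *Nonconvex robust low-rank matrix recovery*, SIAM J. Optim., 30 (2020); arXiv:1809.09237.
12. T. McKenzie, H. Mehta, and L. Trevisan, *A new algorithm for the robust semi-random independent set problem*, SODA 2020.
13. S. Popov and A. Teixeira, *Soft local times and decoupling of random interlacements*, J. Eur. Math. Soc., 17 (2015).
14. J. Steinhardt, *Does robustness imply tractability? A lower bound for planted clique in the semi-random model*, arXiv:1704.05120, 2017.
15. V. Strassen, *The existence of probability measures with given marginals*, Ann. Math. Statist., 36 (1965).
16. M. Wootters, *On the list decodability of random linear codes with large error rates*, STOC 2013.

## Appendix A. Proofs of Propositions 1 and 2

*Proof of Proposition 1.* The upper bound is trivial. Deletions only add non-edges, so it suffices to prove the lower bound for the random cut. Let $h_2$ be the binary entropy, and choose $\delta\in(0,\frac12)$ with $1-h_2(\delta)>1/(1+\epsilon)$.

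A fixed pair with $|X|=i$ and $|Y|=j\ge1$ fails with probability at most $2^{-(1-h_2(\delta))ij}$. If $\ell\le i\le k/2$, then since $k\ge\sqrt n$ for large $n$, the number of such pairs is at most
$$k^i(2en/k)^j\le2^{(1/(1+\epsilon)+o(1))ij}.$$
If $i>k/2$, the number is at most $n^{2j}=2^{o(ij)}$. In both cases $ij\ge k/2$. A union bound gives failure probability $k2^{-\Omega(k)}$. ∎

*Proof of Proposition 2.* Fix a set $T$ of $t$ vertices of $S$. Let $V'$ consist of $T$ and its common neighbors, and put $n'=|V'\setminus S|$. For a large constant $t$, w.h.p. $n'\le2^{1-t}n$ and $k\ge48\sqrt{n'\ln n}$. Condition on $V'$.

Let $B$ be the $\pm1$ adjacency matrix with unit diagonal. For each of the $N=\binom{k-t}3$ triples $\alpha\subseteq S\setminus T$, put $h_\alpha(w)=\prod_{a\in\alpha}B_{aw}$. The matrix $H=(h_\alpha(w))_{w\in V'\setminus S,\,\alpha}$ has independent isotropic rows, so $\mathbb E\|Hy\|_1\le n'\|y\|_2$. Let
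$$Z=\sup_{\|y\|_1\le1}\big(\|Hy\|_1-\mathbb E\|Hy\|_1\big).$$
With a vector $\varepsilon$ of independent signs, symmetrization and contraction [10] give
$$\mathbb EZ\le2\,\mathbb E\|H^{\mathsf T}\varepsilon\|_\infty\le2\sqrt{2n'\ln(2N)}.$$
One row changes $Z$ by at most $1$. By the bounded differences inequality, w.h.p. we have the $\ell_1/\ell_2$ bound
$$\|Hy\|_1\le n'\|y\|_2+6\sqrt{n'\ln n}\,\|y\|_1\le n\|y\|_2+\tfrac k8\|y\|_1\qquad\text{for all }y. \tag{9}$$

For any sign vector $x$, suppose that $s$ coordinates of $H^{\mathsf T}x$ have magnitude at least $k/4$. Let $y$ be the vector of their signs, with zeros elsewhere. Then (9) gives $sk/4\le n\sqrt s+sk/8$, so $s\le64n^2/k^2$.

Apply this to the rows of $B$, restricted to $V'\setminus S$. By averaging, some triple $\alpha$ satisfies
$$\Big|\sum_{w\in V'\setminus S}B_{uw}h_\alpha(w)\Big|<k/4$$
for all but $O(n^3/k^5)=o(k)$ vertices $u$. The corresponding sum over $w\in S$ equals $k$ for $u\in S$. W.h.p. it is $o(k)$ for all $u\notin S$, since each such vertex has $k/2+o(k)$ neighbors in $S$. Hence
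$$Q=\Big\{u\in V':\sum_{w\in V'}B_{uw}h_\alpha(w)\ge k/2\Big\}$$
differs from $S$ in $o(k)$ vertices. It follows that $S$ is exactly the set of vertices with at least $3k/4$ neighbors in $Q$. Try all of the at most $n^{t+3}$ choices of $(T,\alpha)$, and keep the outputs that are $k$-cliques. ∎
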